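\documentclass{article}
\title{Large oscillations in the additive divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Let $E_h(x)$ be the error term in the asymptotic formula for $\sum_{n\le x}d(n)d(n+h)$. We show that $E_h(x)x^{-1/2}$ is unbounded in both directions: for every fixed $h$ it is $\Omega_\pm((\log\log x)^{1/4})$. For $h=1$ we find positive values of size $(\log\log x)^{1/4}(\log\log\log x)^{5/3}$, which is heuristically the maximal order. Nothing is assumed about linear relations between the eigenvalues of the Laplacian.
\end{abstract}

\section{Introduction and Results}

Whether the error term in the binary additive divisor problem is $O(x^{1/2})$ appears to have remained undecided. To be precise, fix an integer $h\ge1$, let $d(n)$ count the divisors of $n$, and write
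\begin{equation}\label{defE}
\sum_{n\le x}d(n)d(n+h)=xP_h(\log x)+E_h(x),
\end{equation}
where $P_h$ is the usual quadratic polynomial. Ingham \cite{Ingham1927} found the leading term, and Estermann \cite{Est} proved that $E_h(x)\ll x^{11/12+\epsilon}$. Heath-Brown \cite{HB} reduced the exponent to $5/6$, and Deshouillers and Iwaniec \cite{DI} reduced it to $2/3$. The expected exponent is $1/2$, and Ivi\'c and Motohashi \cite{IM} confirmed this in mean square.

In the other direction, Motohashi \cite{Mot94} expanded the sum in (\ref{defE}) over the spectrum of the modular surface, and deduced that $E_h(x)=\Omega(x^{1/2})$. Szyd{\l}o \cite{Sz} showed that $E_h(x)=\Omega_\pm(x^{1/2})$. We know of no later improvement. One term of the expansion suffices for results of this strength, whereas unboundedness requires many terms to have the same sign at once. Kronecker's theorem would arrange this if the spectral parameters were linearly independent over the rationals, as in Ingham's work \cite{Ingham1942} on Mertens' conjecture. However, the parameters are not even known to be distinct.

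We show that no such hypothesis is needed. Write $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$.

\begin{theorem}\label{main}
For every fixed $h\ge1$,
\begin{equation*}
\liminf_{x\to\infty}\frac{E_h(x)}{x^{1/2}(\log_2x)^{1/4}}<0,\qquad
\limsup_{x\to\infty}\frac{E_h(x)}{x^{1/2}(\log_2x)^{1/4}\log_3x}>0.
\end{equation*}
\end{theorem}

\begin{theorem}\label{sharp}
For $h=1$,
\begin{equation*}
\limsup_{x\to\infty}\frac{E_1(x)}{x^{1/2}(\log_2x)^{1/4}(\log_3x)^{5/3}}>0.
\end{equation*}
\end{theorem}

We expect Theorem \ref{sharp} to be best possible, for reasons given in \S\ref{improve}. In \S\ref{other} we also show that $\int_X^{2X}E_h(x)^2\,dx$ is not $O(X^2)$.

The positive values in Theorem \ref{main} come from Hardy's method \cite{Hardy}. Phillips and Rudnick \cite{PR} used a method of this kind in the hyperbolic circle problem, which is the closest spectral precedent; there it gives large values of one sign only. Our negative values come from a secondary term, at a point where Hardy's main term vanishes. Theorem \ref{sharp} is an analogue of Lamzouri's recent result \cite{Lam} for Dirichlet's divisor problem, and uses his one-sided kernel.

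\section{Outline}

All implied constants may depend on $h$. Let $u_j$ run over an orthonormal Hecke basis of Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Suppose that $u_j$ has Laplace eigenvalue $\frac14+\kappa_j^2$, Hecke eigenvalues $t_j(n)$, and $L$-function $H_j(s)=\sum t_j(n)n^{-s}$. We have $\kappa_j>1$, and the $t_j(n)$ are real with $|t_j(n)|\le 2n$. Put
\begin{equation*}
\alpha_j=\frac{2}{L(1,\mathrm{sym}^2u_j)},\qquad b_j=\alpha_jH_j(\tfrac12)^2,\qquad a_j=t_j(h)b_j .
\end{equation*}

Fix a smooth, even, non-negative function $f$ that is supported on $[-1,1]$, has integral $1$, and satisfies $\hat f(\xi)=\int f(v)e^{-i\xi v}\,dv\ge0$. A suitable convolution square will do. Then $\hat f$ decays faster than any power, and $\hat f(\xi)\ge\cos1>\frac12$ for $|\xi|\le1$. With $x=he^u/4$, define
\begin{equation*}
g(u)=\frac{E_h(x)}{x^{1/2}},\qquad g_T(u)=\int_{-1}^1f(v)\,g(u+v/T)\,dv,
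\end{equation*}
and
\begin{equation}\label{defG}
G_T(u)=\sum_j\frac{a_j}{\kappa_j^{3/2}}\,\hat f\Big(\frac{\kappa_j}{T}\Big)\cos\Big(\kappa_ju-\frac\pi4\Big).
\end{equation}
Since $g_T$ is an average of $g$,
\begin{equation}\label{average}
\inf_{|v-u|\le1/T}g(v)\le g_T(u)\le\sup_{|v-u|\le1/T}g(v).
\end{equation}

For large $u$, the average $g_T(u)$ is close to a constant multiple of $G_T(u)$. Near $u=0$ this relation fails, but there $G_T$ can be evaluated from mean values of the $a_j$ alone. Because $G_T$ is almost periodic, whatever it does near the origin it does again for large $u$. We first collect the results that we shall quote.

\subsection{Motohashi's formula}

Let $W$ be real, smooth and compactly supported in $(0,\infty)$. Define
\begin{align}
\Xi(\xi)&=\int_0^1\{y(1-y)\}^{\xi-1/2}\int_0^\infty W(t)(t+y)^{-\xi-1/2}\,dt\,dy,\label{Xi}\\
\Theta(r)&=\frac12\Re\Big\{\Big(1+\frac{i}{\sinh\pi r}\Big)\Xi(ir)\Big\}.\notag
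\end{align}
Here we have replaced Motohashi's hypergeometric function by Euler's integral for it.

\begin{theorem}[Motohashi {\cite[Thm 3]{Mot94}}; see also {\cite[\S2]{BF}}]\label{Mot}
We have
\begin{equation*}
\sum_{n\ge1}d(n)d(n+h)W(n/h)=\int_0^\infty m_h(t)W(t)\,dt+h^{1/2}(e_1+e_2+e_3),
\end{equation*}
where
\begin{gather*}
e_1=\frac1\pi\int_{-\infty}^\infty\frac{h^{-ir}\sigma_{2ir}(h)|\zeta(\frac12+ir)|^4}{|\zeta(1+2ir)|^2}\,\Theta(r)\,dr,\\
e_2=\sum_ja_j\Theta(\kappa_j),\qquad e_3=\sum_{k\ge6}\beta_k\,\Xi(k-\tfrac12).
\end{gather*}
\end{theorem}

The function $m_h(t)$ is a linear combination of $\log t\log(t+1)$, $\log t(t+1)$ and $1$, and
\begin{equation}\label{mainterm}
\int_0^{x/h}m_h(t)\,dt=xP_h(\log x)+O(\log^2x)\qquad(x\ge2).
\end{equation}
The number $\beta_k$ is a twisted second moment of central values over the holomorphic cusp forms of weight $2k$, with Petersson's weights. We need only that it grows at most polynomially in $k$, which follows from Petersson's formula and the convexity bound.

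\subsection{Spectral mean values}

Let $T\ge2$. Lau and Wang \cite[\S3]{LW} proved that there are absolute constants $c_0,C_0>0$ such that, uniformly for $\ell\ge1$,
\begin{equation}\label{trace}
\sum_{\kappa_j\le T}t_j(\ell)=\frac{T^2}{12}\,\frac{\delta(\ell)}{\ell^{1/2}}+O(\ell^{C_0}T^{2-c_0}),
\end{equation}
where $\delta(\ell)$ is $1$ if $\ell$ is a square and $0$ otherwise. The case $\ell=1$ is Weyl's law. Motohashi \cite[Thm 2]{Mot92} proved that
\begin{equation}\label{second}
\sum_{\kappa_j\le T}b_j=\frac{2T^2}{\pi^2}\Big(\log\frac T{2\pi}+\gamma-\frac12\Big)+O(T\log^6T).
\end{equation}
In particular $b_j\ll\kappa_j\log^6\kappa_j$.

We also need the twisted form of (\ref{second}): uniformly for $\ell\ge1$,
\begin{equation}\label{twisted}
\sum_{\kappa_j\le T}b_jt_j(\ell)=\frac{4d(\ell)}{\pi^2\ell^{1/2}}\int_0^Tr\Big(\log\frac{r}{2\pi\ell^{1/2}}+\gamma\Big)dr+O(\ell^2T^{5/3}).
\end{equation}
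This follows from the theorem of Balkanova, Huang and S\"odergren \cite[Thm 5.1]{BHS}, with their parameters $H=T$ and $G=T^{1/2}$. They obtain the corresponding formula on $(T,2T]$, with error $O(\ell^2T^{1+\epsilon})$, for a bounded smooth weight. At distance more than $T^{1/2}\log T$ from the endpoints, this weight is $1+O(T^{-2})$ inside the interval and is negligible outside it. By (\ref{second}), the terms near the endpoints contribute $O(\ell T^{3/2}\log^2T)$. Summing over dyadic intervals gives (\ref{twisted}).

Finally, $H_j(\frac12)\ge0$ by Katok and Sarnak \cite{KS}, and
\begin{equation*}
\sum_{\kappa_j\le T}\alpha_jH_j(\tfrac12)\ll T^2,\qquad\sum_{\kappa_j\le T}\alpha_j^{-1}\ll T^2 .
\end{equation*}
The first bound is due to Ivi\'c and Jutila \cite{IJ} (see also \cite[Thm 4.1]{BHS}), and the second to Luo \cite{Luo}. Now $b_j^{1/4}=(\alpha_jH_j(\frac12))^{1/2}\alpha_j^{-1/4}$ and $\alpha_j^{-1/2}\le1+\alpha_j^{-1}$. Hence Cauchy's inequality and Weyl's law give
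\begin{equation}\label{quarter}
\sum_{\kappa_j\le T}b_j^{1/4}\ll T^2 .
\end{equation}

\section{Oscillation}

The argument has four steps.
\begin{enumerate}
\item Replace $g_T$ by $G_T$ (Lemma \ref{smooth}).
\item Show that $G_T$ is large and positive at $2/T$, and large and negative at $-2/T$ (Lemma \ref{origin}).
\item Reproduce these values far from the origin (Lemma \ref{return}). This gives Theorem \ref{main}.
\item When $h=1$, align only the largest terms of $G_T$ (Lemmas \ref{riesz}--\ref{sort}). This gives Theorem \ref{sharp}.
\end{enumerate}

\subsection{Smoothing the error term}

\begin{Lem}\label{smooth}
Uniformly for large $u$ and $1\le T\le e^{u/3}$,
\begin{equation*}
g_T(u)=\tfrac12\pi^{1/2}G_T(u)+O(1).
\end{equation*}
\end{Lem}

\begin{proof}
Put $z_v=\frac14e^{u+v/T}$ and
\begin{equation*}
V(t)=h^{-1/2}\int_{\{v:\,z_v\ge t\}}f(v)z_v^{-1/2}\,dv .
\end{equation*}
Then $V\ll e^{-u/2}$. Moreover, $V$ is constant for $t\le e^{u-1}/4$, it vanishes for $t\ge e^{u+1}/4$, and
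\begin{equation}\label{Vprime}
V'(t)=-h^{-1/2}Tt^{-3/2}f\big(T(\log4t-u)\big).
\end{equation}
Interchanging the sum and the integrals, and using (\ref{mainterm}), we find that
\begin{equation*}
g_T(u)=\sum_{n\ge1}d(n)d(n+h)V(n/h)-\int_0^\infty m_h(t)V(t)\,dt+O(1).
\end{equation*}
Fix a smooth $\phi$ that is $0$ on $(0,1]$ and $1$ on $[2,\infty)$, and put $W=\phi V$. Replacing $V$ by $W$ costs $O(e^{-u/2})$. Thus $g_T(u)=h^{1/2}(e_1+e_2+e_3)+O(1)$ by Theorem \ref{Mot}.

Let $r$ be real. We have $W'=V'+V(1)\phi'$. Integrate by parts, applying (\ref{Vprime}) to the first term and integrating the second term by parts twice more. This gives
\begin{equation}\label{mellin}
\int_0^\infty W(t)t^{-1/2-ir}\,dt=\frac{4^{ir}e^{-iru}\hat f(r/T)}{h^{1/2}(\frac12-ir)}+O\big((1+|r|)^{-3}\big).
\end{equation}
For $0\le y\le1$, the inner integral in (\ref{Xi}) at $\xi=ir$ differs from the left side of (\ref{mellin}) by
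\begin{equation}\label{shift}
\int_1^\infty\{W(t-y)-W(t)\}t^{-1/2-ir}\,dt\ll(1+|r|)^{-3}\int_1^\infty|W^{(4)}(t)|t^{5/2}\,dt,
\end{equation}
where we have integrated by parts three times. On $[1,2]$ we have $W^{(4)}\ll e^{-u/2}$. The rest of the support of $W^{(4)}$ lies in an interval of length $O(e^u/T)$, on which $t\asymp e^u$ and $W^{(4)}\ll T^4e^{-9u/2}$. The last integral in (\ref{shift}) is therefore $O(e^{-u/2}+T^3e^{-u})=O(1)$.

The integral over $y$ is now a beta integral. By the duplication formula,
\begin{equation*}
h^{1/2}\,\Xi(ir)=\pi^{1/2}\,\frac{\Gamma(\frac12+ir)}{\Gamma(1+ir)}\,\frac{e^{-iru}\hat f(r/T)}{\frac12-ir}+O\big((1+|r|)^{-3}\big).
\end{equation*}
It follows that $\Theta(r)\ll(1+|r|^{-1})(1+|r|)^{-3/2}$ for $r\ne0$. For $r\ge1$, Stirling's formula gives
\begin{equation*}
h^{1/2}\Theta(r)=\tfrac12\pi^{1/2}r^{-3/2}\hat f(r/T)\cos(ru-\pi/4)+O(r^{-5/2}).
\end{equation*}
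The series $\sum|a_j|\kappa_j^{-5/2}$ converges by (\ref{second}), so $h^{1/2}e_2=\frac12\pi^{1/2}G_T(u)+O(1)$.

Next, $|\zeta(1+2ir)|^{-1}\ll\min\{|r|,\log(2+|r|)\}$ and $\int_0^R|\zeta(\frac12+ir)|^4\,dr\ll R\log^4R$, whence $e_1\ll1$. Finally, $W$ is bounded and vanishes for $t\le1$. Thus (\ref{Xi}) gives $\Xi(k-\frac12)\ll4^{-k}$, and $e_3\ll1$.
\end{proof}

\subsection{Behaviour near the origin}

\begin{Lem}\label{origin}
There is a constant $c_h>0$ such that, for $T\ge2$,
\begin{align*}
G_T(2/T)&=c_hT^{1/2}\log T+O(T^{1/2}),\\
G_T(-2/T)&=-\tfrac12\pi c_hT^{1/2}+O(T^{1/6}).
\end{align*}
\end{Lem}

\begin{proof}
Put $A=4d(h)\pi^{-2}h^{-1/2}$ and $B=\gamma-\log(2\pi h^{1/2})$. For $s=\pm2$ let
\begin{equation*}
\psi(r)=r^{-3/2}\hat f(r/T)\cos(sr/T-\pi/4),
\end{equation*}
so that $G_T(s/T)=\sum a_j\psi(\kappa_j)$ and $\psi'(r)\ll r^{-5/2}(1+r/T)^{-1}$. We apply partial summation to (\ref{twisted}) with $\ell=h$. The error is
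\begin{equation*}
\ll1+\int_1^\infty r^{-5/6}(1+r/T)^{-1}\,dr\ll T^{1/6}.
\end{equation*}
The main term is $A\int_0^\infty r(\log r+B)\psi(r)\,dr$. Substituting $r=T\xi$, we obtain
\begin{equation}\label{twoterms}
G_T(s/T)=AT^{1/2}\big\{(\log T+B)I_s(\tfrac12)+I_s'(\tfrac12)\big\}+O(T^{1/6}),
\end{equation}
where
\begin{equation*}
I_s(z)=\int_0^\infty\xi^{z-1}\hat f(\xi)\cos(s\xi-\pi/4)\,d\xi\qquad(z>0).
\end{equation*}

Since $f$ is even, $\hat f(\xi)\cos(s\xi-\pi/4)=\int f(v)\cos((s+v)\xi-\pi/4)\,dv$. Here $s+v$ has the sign of $s$, and $|s+v|\ge1$. Insert a factor $e^{-\epsilon\xi}$, use
\begin{equation*}
\int_0^\infty\xi^{z-1}e^{-(\epsilon-iy)\xi}\,d\xi=\Gamma(z)(\epsilon-iy)^{-z},
\end{equation*}
and let $\epsilon\to0$. The result is
\begin{equation*}
I_{\pm2}(z)=\Gamma(z)\cos\Big(\frac{\pi z}2\mp\frac\pi4\Big)\int_{-1}^1f(v)(2+v)^{-z}\,dv .
\end{equation*}
Put $J=\pi^{1/2}\int f(v)(2+v)^{-1/2}\,dv>0$. Then
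\begin{equation*}
I_2(\tfrac12)=J,\qquad I_{-2}(\tfrac12)=0,\qquad I_{-2}'(\tfrac12)=-\tfrac12\pi J .
\end{equation*}
The lemma follows from (\ref{twoterms}), with $c_h=AJ$.
\end{proof}

The negative value is produced entirely by the factor $\log r$ in (\ref{twisted}). If the coefficients had mean density proportional to $r$, there would be no main term at $-2/T$.

\subsection{Returning to the origin}

The negative value in Lemma \ref{origin} is smaller, by a factor $\log T$, than the trivial bound
\begin{equation}\label{trivial}
\sum_j|a_j|\kappa_j^{-3/2}\hat f(\kappa_j/T)\ll T^{1/2}\log T .
\end{equation}
Approximating every phase to the same accuracy would therefore be wasteful. We instead match the accuracy to the size of the coefficient. By (\ref{quarter}), this costs a bounded amount per eigenvalue on average.

\begin{Lem}\label{return}
There is a constant $C$ with the following property. For $0<\eta<1$ and $T\ge2$, there is a $\tau$ with $T\le\tau\le T\exp(C\eta^{-1/4}T^2)$ such that
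\begin{equation*}
|G_T(\tau+u)-G_T(u)|\le C\eta T^{1/2}\qquad\textrm{for all real }u.
\end{equation*}
\end{Lem}

\begin{proof}
Put $y_j=\eta^{-1}|a_j|\hat f(\kappa_j/T)(1+\kappa_j/T)$. Only finitely many $y_j$ exceed $1$. By Dirichlet's box principle there is an integer $q$, with $1\le q\le\prod_{y_j>1}\lceil y_j\rceil$, such that $qT\kappa_j/2\pi$ is within $1/y_j$ of an integer whenever $y_j>1$. Take $\tau=qT$. Then $y_j|e^{i\kappa_j\tau}-1|\le2\pi$ for every $j$, this being trivial when $y_j\le1$. By Weyl's law,
\begin{equation*}
|G_T(\tau+u)-G_T(u)|\le2\pi\eta\sum_j\kappa_j^{-3/2}(1+\kappa_j/T)^{-1}\ll\eta T^{1/2}.
\end{equation*}
For $y>1$ we have $\log\lceil y\rceil\ll y^{1/4}$. The decay of $\hat f$ and (\ref{quarter}) then give
\begin{equation*}
\log q\ll\eta^{-1/4}\sum_jb_j^{1/4}(1+\kappa_j/T)^{-3}\ll\eta^{-1/4}T^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{A Riesz product}

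In this subsection and the next we take $h=1$. The coefficients $c_j=b_j\kappa_j^{-3/2}$ in (\ref{defG}) are then non-negative. We test $G_T$ against a Riesz product, as one does when the frequencies satisfy no relations with small coefficients (cf.\ \cite{AndStark}). Here there may be such relations, but a suitable weight prevents them from contributing negatively. The weight is Lamzouri's, and the next lemma is essentially a case of \cite[Thm 1.2]{Lam}. We include a short proof.

\begin{Lem}\label{riesz}
Let $\mathcal M$ be a set of $M$ indices with $\kappa_j\le T$, where $2\le T\le e^M$. If $S=\sum_{j\in\mathcal M}c_j$ exceeds a certain constant, then $G_T(u)\ge S/25$ for some $u\in[e^M,e^{16M}]$.
\end{Lem}

\begin{proof}
Put $U=e^{8M}$ and $w(u)=u^{-3/4}e^{-u/U}$. For real $\lambda$ let
\begin{equation*}
\Phi(\lambda)=\int_0^\infty w(u)e^{i\lambda u}\,du=\Gamma(\tfrac14)(U^{-1}-i\lambda)^{-1/4}.
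\end{equation*}
Then $|\Phi|$ is even and $|\arg\Phi|<\pi/8$, so that $\Re(e^{-i\pi/4}\Phi)\ge\frac13|\Phi|$. Define
\begin{equation*}
R(u)=\prod_{j\in\mathcal M}(1+\cos\kappa_ju)=\sum_{\varepsilon\in\{-1,0,1\}^{\mathcal M}}2^{-|\varepsilon|}e^{i\lambda_\varepsilon u},
\end{equation*}
where $|\varepsilon|=\sum|\varepsilon_j|$ and $\lambda_\varepsilon=\sum\varepsilon_j\kappa_j$. Note that $0\le R\le2^M$. Put $Z=\sum_\varepsilon2^{-|\varepsilon|}|\Phi(\lambda_\varepsilon)|$. Then
\begin{equation}\label{Z}
Z\ge\int_0^\infty R(u)w(u)\,du,\qquad Z\ge\Phi(0)\ge e^{2M}.
\end{equation}

For every $j$, whether or not it belongs to $\mathcal M$,
\begin{equation}\label{positive}
\int_0^\infty\cos(\kappa_ju-\pi/4)R(u)w(u)\,du\ge\frac13\sum_\varepsilon2^{-|\varepsilon|}|\Phi(\lambda_\varepsilon+\kappa_j)|\ge0 .
\end{equation}
If $j\in\mathcal M$, keep only the terms with $\varepsilon_j\le0$, and increase $\varepsilon_j$ by $1$. This absorbs the shift by $\kappa_j$, and changes $2^{-|\varepsilon|}$ by a factor of at most $2$. By the symmetry $\varepsilon\mapsto-\varepsilon$, the terms with $\varepsilon_j\ge0$ make up at least half of $Z$. The left side of (\ref{positive}) is thus at least $Z/12$. Since $\hat f\ge0$, and $\hat f(\kappa_j/T)\ge\frac12$ for $j\in\mathcal M$, we conclude that
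\begin{equation*}
\int_0^\infty G_T(u)R(u)w(u)\,du\ge ZS/24 .
\end{equation*}

By (\ref{trivial}) we have $G_T\ll e^M$. The ranges $u<e^M$ and $u>U^2$ therefore contribute
\begin{equation*}
\ll(2e)^M(e^{M/4}+Ue^{-U})\ll e^{2M}\le Z .
\end{equation*}
For large $S$, the integral over $[e^M,U^2]$ is consequently at least $ZS/25$. The first inequality in (\ref{Z}) completes the proof.
\end{proof}

\subsection{Selecting the eigenvalues}

Following Soundararajan \cite{Sound} and Lamzouri \cite{Lam}, we take $\mathcal M$ to consist of the largest coefficients. Their size is governed by the moment of order $8/3$ of the central values. We bound this from below by the method of Rudnick and Soundararajan \cite{RS}.

\begin{Lem}\label{moment}
For large $T$,
\begin{equation*}
\sum_{T<\kappa_j\le2T}b_j^{4/3}\gg T^2(\log T)^{20/9}.
\end{equation*}
\end{Lem}

\begin{proof}
Let $N=T^\theta$, where $\theta=\min\{1/18,\,c_0/(8+8C_0)\}$, and let $\omega(n)$ count the prime factors of $n$. Put
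\begin{equation*}
D_j=\sum_{n\le N}\frac{\mu^2(n)}{3^{\omega(n)}n^{1/2}}\,t_j(n).
\end{equation*}
By the Hecke relations $t_j(m)t_j(n)=\sum_{e\mid(m,n)}t_j(mn/e^2)$, we may write
\begin{equation*}
D_j^k=\sum_{\ell\le N^k}\nu_k(\ell)t_j(\ell),
\end{equation*}
where the $\nu_k(\ell)$ are non-negative and independent of $j$. The function $d(n)$ obeys the same relations, so $\sum_\ell\nu_k(\ell)d(\ell)\le N^k$.

First apply (\ref{twisted}). For $\ell\le N^2$, the main term on $(T,2T]$ is $\gg d(\ell)\ell^{-1/2}T^2\log T$. The error terms total $O(N^6T^{5/3})=O(T^2)$. For a lower bound, retain in $D_j^2$ only the products $t_j(em)t_j(en)$ with $emn$ squarefree and at most $N$. From each of these retain only the term $t_j(mn)$. Then
\begin{align*}
\sum_\ell\frac{\nu_2(\ell)d(\ell)}{\ell^{1/2}}
&\ge\sum_{emn\le N}\frac{\mu^2(emn)}{emn}\Big(\frac19\Big)^{\omega(e)}\Big(\frac23\Big)^{\omega(mn)}\\
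&=\sum_{q\le N}\frac{\mu^2(q)}{q}\Big(\frac{13}9\Big)^{\omega(q)}\gg(\log T)^{13/9}.
\end{align*}
Hence
\begin{equation}\label{lower}
\sum_{T<\kappa_j\le2T}b_jD_j^2\gg T^2(\log T)^{22/9}.
\end{equation}

Next apply (\ref{trace}). Regard the $t(n)$ as symbols subject to the Hecke relations. Let $\mathcal L$ be the linear functional with $\mathcal L(t(\ell))=\delta(\ell)\ell^{-1/2}$, and let $D$ be the formal version of $D_j$. The choice of $\theta$ gives
\begin{equation*}
\sum_{\kappa_j\le2T}D_j^8\ll T^2\mathcal L(D^8)+T^2 .
\end{equation*}
The functional $\mathcal L$ is non-negative on every product of the $t(n)$. So $\mathcal L(D^8)$ can only increase if we extend the sum $D$ to all squarefree $n$ composed of primes $p\le N$. Also, $\mathcal L$ factors over the primes. We have $\mathcal L(t(p)^k)=0$ for odd $k$, $\mathcal L(t(p)^2)=1+1/p$, and $\mathcal L(t(p)^k)\le2^k$ for all $k$. Therefore
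\begin{equation*}
\mathcal L(D^8)\le\prod_{p\le N}\mathcal L\Big(\Big(1+\frac{t(p)}{3p^{1/2}}\Big)^8\Big)=\prod_{p\le N}\Big(1+\frac{28}{9p}+O(p^{-2})\Big)\ll(\log T)^{28/9}.
\end{equation*}

By H\"older's inequality, the left side of (\ref{lower}) is at most $(\sum b_j^{4/3})^{3/4}(\sum D_j^8)^{1/4}$. Since $\frac43(\frac{22}9-\frac79)=\frac{20}9$, the lemma follows.
\end{proof}

\begin{Lem}\label{sort}
For every large $T$ there is a set $\mathcal M$ of $M>\log T$ indices, all with $\kappa_j\le T$, such that
\begin{equation*}
\sum_{j\in\mathcal M}c_j\gg M^{1/4}(\log M)^{5/3}.
\end{equation*}
\end{Lem}

\begin{proof}
Arrange the $c_j$ with $\kappa_j\le T$ in decreasing order, as $c_{(1)}\ge\dots\ge c_{(n)}$. Here $n\ll T^2$. Since $c_j^{4/3}=b_j^{4/3}\kappa_j^{-2}$, summing Lemma \ref{moment} over dyadic intervals gives
\begin{equation*}
\sum_{m\le n}c_{(m)}^{4/3}\gg(\log T)^{29/9}.
\end{equation*}
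The $c_j$ are bounded, by the remark after (\ref{second}). The terms with $m\le\log T$ thus contribute only $O(\log T)$. As $\sum_{m\le n}1/m\ll\log T$, there must be an $M$ with $\log T<M\le n$ and
\begin{equation*}
Mc_{(M)}^{4/3}\gg(\log T)^{20/9}\gg(\log M)^{20/9}.
\end{equation*}
The $M$ largest coefficients have sum at least $Mc_{(M)}\gg M^{1/4}(\log M)^{5/3}$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta$ so small that $C\eta\le c_h/2$. Let $T$ be large, and take $\tau$ from Lemma \ref{return}. Since $\tau\ge T$, Lemma \ref{smooth} applies at $u=\tau\pm2/T$. Together with Lemma \ref{origin} it shows that, for some constant $c>0$,
\begin{equation*}
g_T(\tau-2/T)\le-cT^{1/2},\qquad g_T(\tau+2/T)\ge cT^{1/2}\log T .
\end{equation*}
By (\ref{average}), there are $x_-$ and $x_+$, both of order $e^\tau$, with
\begin{equation*}
E_h(x_-)\le-\tfrac12c\,x_-^{1/2}T^{1/2},\qquad E_h(x_+)\ge\tfrac12c\,x_+^{1/2}T^{1/2}\log T .
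\end{equation*}
The bounds on $\tau$ show that $x_\pm\to\infty$ with $T$, and that $\log_2x_\pm\ll T^2$. Hence $T^{1/2}\gg(\log_2x_\pm)^{1/4}$ and $\log T\gg\log_3x_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $T$ be large, and take $\mathcal M$ from Lemma \ref{sort}. Then $T\le e^M$. Lemma \ref{riesz} supplies $u\in[e^M,e^{16M}]$ with $G_T(u)\gg M^{1/4}(\log M)^{5/3}$. Since $u\ge T$, Lemma \ref{smooth} applies. By (\ref{average}), there is an $x\asymp e^u$ with
\begin{equation*}
E_1(x)\gg x^{1/2}M^{1/4}(\log M)^{5/3}.
\end{equation*}
Finally, $\log_2x\asymp M$, and $M\to\infty$ with $T$.
\end{proof}

\subsection{Possible improvements}\label{improve}

The following argument is only heuristic. The exponent in Lemma \ref{moment} is the value at $k=8/3$ of $k(k-1)/2$, which is the exponent conjectured for the $k$th moment in this family. One therefore expects the $m$th largest of the numbers $|a_j|\kappa_j^{-3/2}$ to have order $m^{-3/4}(\log m)^{5/3}$.

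Suppose that the phases $\kappa_ju$ behave as independent uniform random variables. By the estimates of Montgomery and Odlyzko \cite{MO}, a deviation of probability $e^{-M}$ then has size $M^{1/4}(\log M)^{5/3}$. The range of $u$ has length about $\log X$ when $x\le X$, so we should take $M=\log_2X$. This suggests that the maximal order of $E_h(x)$, in each direction, is
\begin{equation*}
x^{1/2}(\log_2x)^{1/4}(\log_3x)^{5/3}.
\end{equation*}

Theorem \ref{sharp} attains this order. Theorem \ref{main} has the predicted power of $\log_2x$, but falls short by a power of $\log_3x$. We have not been able to close this gap. Lemma \ref{riesz} produces only positive values, and it requires non-negative coefficients, whereas $t_j(h)$ takes both signs when $h>1$.

\subsection{The mean square}\label{other}

One might expect $\int_1^XE_h(x)^2\,dx$ to be asymptotic to a multiple of $X^2$. The large values found above rule this out.

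\begin{theorem}
For every fixed $h\ge1$,
\begin{equation*}
\limsup_{X\to\infty}\frac{1}{X^2(\log_3X)^3}\int_X^{2X}E_h(x)^2\,dx>0 .
\end{equation*}
\end{theorem}

\begin{proof}
Let $Y$ be a large integer. By Weyl's law and Dirichlet's box principle, there is a $\tau\ge Y$, with $\log\tau\ll Y^4\log Y$, such that $|e^{i\kappa_j\tau}-1|\le2\pi/Y$ for all $\kappa_j\le Y^2$. For $2\le T\le Y$, (\ref{trivial}) and (\ref{second}) give
\begin{equation*}
G_T(\tau+u)-G_T(u)\ll Y^{-1}T^{1/2}\log T+T^2\sum_{\kappa_j>Y^2}b_j\kappa_j^{-7/2}\ll1 .
\end{equation*}
By Lemmas \ref{smooth} and \ref{origin}, we therefore have $g_T(\tau+2/T)\gg T^{1/2}\log T$ for all $T_0\le T\le Y$, where $T_0\ge9$ is a constant. Cauchy's inequality yields
\begin{equation*}
\int_{\tau+1/T}^{\tau+3/T}g(u)^2\,du\gg\log^2T .
\end{equation*}
As $T$ runs over the powers of $3$ in $[T_0,Y]$, these intervals do not overlap, and they lie in $[\tau,\tau+\log2]$. With $X=he^\tau/4$ we obtain
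\begin{equation*}
\int_X^{2X}E_h(x)^2\,dx\ge X^2\int_\tau^{\tau+\log2}g(u)^2\,du\gg X^2\log^3Y .
\end{equation*}
Since $X\to\infty$ with $Y$, and $\log_3X\ll\log Y$, the theorem follows.
\end{proof}

\end{document}
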